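\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title[A Morse theorem for the Gaussian core model]{A Morse theorem and a phase rule for periodic configurations in the Gaussian core model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\subjclass[2020]{Primary: 11H55, 11F27. Secondary: 03C64, 14G35, 82B21}

\begin{document}

\begin{abstract}
We study the Gaussian energy of periodic point configurations with a given number of points per cell, in any dimension. We show that at all but finitely many densities this energy is a Morse function, and that two critical configurations with the same energy then have the same distribution of distances. The second statement is a form of the Gibbs phase rule at zero temperature. The proofs combine the o-minimality of theta functions with an Ax-Schanuel argument for the Jacobi group. As a corollary we obtain a mass formula for the critical lattices of the theta function.
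\end{abstract}

\maketitle

\section{Introduction}

A theorem of Ash \cite{Ash}, which refines Voronoi's theory, says that the packing density is a topological Morse function on the space of lattices. In the Gaussian core model of Stillinger \cite{St} the hard spheres are replaced by points that repel each other through a Gaussian potential, and the packing density is replaced by a theta function. The minimizers are known in a few dimensions. Montgomery \cite{Mo} found them among plane lattices, and recent preprints of Luo and Wei \cite{LW3,LW4} treat lattices in dimensions $3$ and $4$. Among all configurations, see \cite{CKMRV} for dimensions $8$ and $24$ and \cite{OA} for the plane.

In general dimension the known results are local. The Hessian has been analysed at particular highly symmetric configurations by Sarnak and Str\"ombergsson \cite{SS}, by Coulangeon and Sch\"urmann \cite{CS}, and in \cite{HMTVZ}. This leaves two basic questions. Is the energy a Morse function? And can two essentially different critical configurations have equal energy throughout an interval of densities, contrary to the phase rule? The potential is fixed and the density is the only parameter, so the usual transversality arguments are not available. As far as we know, both questions have been open. We answer them here in every dimension.

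We allow any potential of the form
\[
f(d)=\sum_{k=1}^p c_k e^{-\pi\alpha_k d},\qquad c_k,\alpha_k>0,
\]
where $d$ is the squared distance. An \emph{$m$-periodic configuration} in dimension $n$ is given by a positive definite real $n\times n$ matrix $Y$ and vectors $x_1=0,x_2,\dots,x_m\in\R^n$. It is the union of the cosets $\Z^n+x_j$, counted with multiplicity, with squared length $Y[v]=v^tYv$. Its density is $m/\sqrt{\det Y}$. Its energy per point, including the constant self-interaction, is
\[
E=\frac1m\sum_{i,j=1}^m\sum_{k=1}^p c_k\,\theta(\alpha_kY,x_i-x_j),\qquad \theta(Y,x)=\sum_{v\in\Z^n}e^{-\pi Y[v+x]}.
\]
An \emph{equilibrium} is a critical point of $E$ on the manifold of all $(Y,x_2,\dots,x_m)$ of a given density. It is \emph{nondegenerate} if the Hessian of $E$ on this manifold is nonsingular there.

\begin{thm}\label{morse}
Fix $n$, $m$ and $f$. For all but finitely many $\rho>0$, every $m$-periodic equilibrium of density $\rho$ is nondegenerate. The number of exceptional densities is bounded in terms of $n,m,p$ alone.
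\end{thm}

For $m=p=1$ this says that $\Lambda\mapsto\sum_{v\in\Lambda}e^{-\pi\alpha|v|^2}$ is a Morse function on lattices of covolume one modulo rotations, for all but finitely many $\alpha$. Exceptions do occur. The body-centred cubic lattice is always an equilibrium, and it is a local minimum at high density but not at low density (see \cite{Be}).

For a configuration let $\mu(d)$ be $1/m$ times the number of triples $(v,i,j)$ with $Y[v+x_i-x_j]=d$. We call two configurations \emph{isospectral} if they have the same function $\mu$.

\begin{thm}\label{phase}
Fix $n$, $m$ and $f$. For all but finitely many $\rho>0$, any two $m$-periodic equilibria of density $\rho$ with the same energy are isospectral. The number of exceptional densities is bounded in terms of $n,m,p$ alone.
\end{thm}

In particular, at all other densities the $m$-periodic ground state is unique up to isospectrality. Neither qualification in the theorem can be dropped. For $f(d)=e^{-\pi d}$ the face-centred and body-centred cubic lattices have the same energy at density one, by Poisson summation. And the lattices $E_8\oplus E_8$ and $D_{16}^+$ are isospectral, are not isometric, and are equilibria at every density \cite{HMTVZ}.

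The equilibrium equations say that the force on each point vanishes and that the stress is isotropic, so they are unaffected when we pass to a sublattice of periods. Hence outside a countable set of densities both theorems hold for all periodic equilibria at once.

The experiments of Cohn, Kumar and Sch\"urmann \cite{CKS} produced equilibria whose shape changes with the density. Our method shows that such a dependence is never algebraic. By a \emph{dilate} of a configuration we mean the result of replacing $Y$ by $tY$ with $t>0$.

\begin{thm}\label{cone}
Consider a real analytic arc of equilibria along which the density is not constant. A polynomial in the entries of $Y,x_2,\dots,x_m$ that vanishes on the arc also vanishes on all dilates of its points. In particular, if the arc lies on an algebraic curve, then it consists of dilates of one configuration.
\end{thm}

We do not identify the exceptional densities or give an explicit bound for their number. The method also does not reach infinite mixtures of Gaussians, such as the Epstein zeta function.

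Functional transcendence and o-minimality were recently combined to show that a finite Gaussian mixture has finitely many critical points. This was done by Wang and extended in \cite{AR,Ok}, using Ax's theorem for the exponential function. Our sums are infinite, and we use their modularity instead, together with the approach to Ax-Schanuel of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. The main step shows that the algebraic relations among theta values along an arc of equilibria are preserved by one particular vector field. It is an analogue of the derivation $\partial/\partial E_2$ of quasimodular forms \cite{KZ}. Its flow makes the Hessian nonsingular.

Section \ref{jacobi} collects what we need about the Jacobi group. In Section \ref{setting} we reduce Theorems \ref{morse} and \ref{phase} to a proposition about arcs. Section \ref{trans} contains the transcendence argument, and the three theorems are proved in Section \ref{proofs}. In Section \ref{last} we verify the definability used in the reduction and derive the mass formula.

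\section{Theta functions and the Jacobi group}\label{jacobi}

Our references for mixed Shimura varieties are Pink's thesis \cite{Pink} and Gao's paper \cite{Gao}.

Let $V=\Q^{n+1}\oplus\Q^{n+1}$, with the symplectic form
\[
\psi((\mathbf p,\mathbf q),(\mathbf p',\mathbf q'))=\mathbf p\cdot \mathbf q'-\mathbf q\cdot \mathbf p'.
\]
Throughout, the dot product is bilinear. The Jacobi group $G$ is the stabilizer in $\mathrm{Sp}(V)$ of $e=(e_{n+1},0)$, and $\g$ is its complex Lie algebra. We write a matrix in $\Sym_{n+1}(\C)$ as
\[
T=(\tau,z,u)=\begin{pmatrix}\tau&z\\ z^t&u\end{pmatrix},\qquad \tau\in\Sym_n(\C),
\]
and identify it with the Lagrangian subspace $L_T=\{(T\mathbf q,\mathbf q)\}$ of $V_\C$. An element $g=\left(\begin{smallmatrix}g_1&g_2\\ g_3&g_4\end{smallmatrix}\right)$ of $G(\C)$ then acts by $gT=(g_1T+g_2)(g_3T+g_4)^{-1}$, with factor of automorphy $j(g,T)=\det(g_3T+g_4)$. On the domain $\D=\{T:\operatorname{Im}\tau>0\}$ we put
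\[
\Theta(T)=e^{\pi iu}\sum_{v\in\Z^n}e^{\pi i\tau[v]+2\pi i v\cdot z},\qquad (\Theta|g)(T)=j(g,T)^{-1/2}\,\Theta(gT).
\]
For $g$ near $1$ we take the square root near $1$, and $\Theta|\xi$ denotes the derivative at $g=1$ in the direction $\xi\in\g$. With $T(\tau,x)=(\tau,\tau x,\tau[x])$ we have
\begin{equation}\label{theta}
\theta(Y,x)=\Theta(T(iY,x)).
\end{equation}

Let $\Gamma\subset G(\Q)$ be a principal congruence subgroup of sufficiently divisible level. By the theta transformation formula, $(\Theta|\gamma)^2=\Theta^2$ for $\gamma\in\Gamma$. The quotient $M=\Gamma\backslash\D$ is a smooth mixed Shimura variety of Siegel type. It is an algebraic $\mathbb G_m$-torsor over a universal abelian variety, and the locus $z=u=0$ trivializes it algebraically over the zero section (\cite[Chapter 10]{Pink}, \cite[Section 2]{Gao}).

The local system defined by $V$ underlies an admissible variation of mixed Hodge structure on $M$ with $F^0=L_T$ (\cite{Wi}, \cite[Section 3]{Gao}). So the associated flat bundle is algebraic with regular singularities, and $F^0$ is an algebraic subbundle. We recall that flat sections and flat subbundles of a connection with regular singularities are algebraic \cite{De}.

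\begin{lem}\label{algebraic}
The manifold
\[
Q_0=\Gamma\backslash\{(g,T)\in G(\C)\times\Sym_{n+1}(\C): gT\in\D\},
\]
where $\Gamma$ acts on $g$ from the left, is a smooth algebraic variety on which the following are regular: the map to $M$ given by $gT$, the matrix $T$, the form $\omega=g^{-1}dg$, and the function $(\Theta|g)(T)^2$.
\end{lem}

\begin{proof}
The quotient $\Gamma\backslash(G(\C)\times\D)$ is the bundle of frames of our flat bundle that respect $\psi$ and $e$. It is therefore algebraic, and $\omega$ is its connection form. The map $g\mapsto g^{-1}F^0$ to the Lagrangian Grassmannian is algebraic, and $Q_0$ is the preimage of the affine cell $\Sym_{n+1}(\C)$. This gives everything but the last assertion.

Let $\sigma(T)$ be the exterior product of the vectors $(Te_i,e_i)$ for $1\le i\le n+1$. Then
\[
g^{-1}\bigl(\Theta(gT)^2\sigma(gT)\bigr)=(\Theta|g)(T)^2\,\sigma(T).
\]
So it is enough to show that $\Theta^2\sigma$ is an algebraic section of $\det F^0$. Put $\theta_0=\Theta(\tau,0,0)$. The section $\theta_0^2\sigma$ is a Siegel modular form of weight one, and so is algebraic.

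The function $(\Theta/\theta_0)^2$ is homogeneous along the fibres of the torsor. Over $\{\theta_0\neq0\}$ it is thus a holomorphic section of an algebraic line bundle on the universal abelian variety. Its divisor is algebraic, being a multiple of the pullback of a theta divisor under an isogeny, and it equals $1$ on the zero section. By the seesaw principle there is an algebraic section with the same two properties. The quotient of the two is constant on the fibres, hence equal to $1$.
\end{proof}

We let $Q$ be the \'etale double cover of $\{(\Theta|g)(T)^2\ne0\}\subset Q_0$ on which $(\Theta|g)(T)$ is a regular function. The forms $\omega$ and $dT$ give an algebraic coframe on $Q$. So all partial derivatives of $(\Theta|g)(T)$ with respect to $T$ are regular on $Q$ too.

Next we describe the Hodge decomposition of $\g$ at $T_0=(iI,0,0)$. The space $K=L_{T_0}\cap e^\perp$ has type $(0,-1)$, its conjugate has type $(-1,0)$, and the vectors $e$ and $(0,e_{n+1})$ have types $(-1,-1)$ and $(0,0)$. Accordingly
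\[
\g=\bigl(\g^{1,-1}\oplus\g^{0,-1}\oplus\g^{0,0}\bigr)\oplus\g^{-1,1}\oplus\g^{-1,0}\oplus\g^{-1,-1}.
\]
The bracketed part is the stabilizer of $T_0$. The last three summands map isomorphically onto the directions of $\tau$, $z$ and $u$ at $T_0$.

The elements of $\g^{1,-1}$ are the maps
\[
\eta_C(\mathbf p,\mathbf q)=\bigl(T_0\hat C(\mathbf p-T_0\mathbf q),\ \hat C(\mathbf p-T_0\mathbf q)\bigr),
\]
where $C\in\Sym_n(\C)$ and $\hat C=\diag(C,0)$. We have $\exp\eta_C=1+\eta_C$. Writing $B=\tau-iI$, we find
\begin{equation}\label{flow}
\begin{split}
(\exp\eta_C)T&=T_0+(T-T_0)\bigl(1+\hat C(T-T_0)\bigr)^{-1},\\
j(\exp\eta_C,T)&=\det(1+CB).
\end{split}
\end{equation}
The elements of $\g^{0,-1}$ are the maps $\nu_q(v)=\psi(k_q,v)e+\psi(e,v)k_q$, where $q\in\C^n\subset\C^{n+1}$ and $k_q=(iq,q)\in K$. The element $\nu_q$ induces the vector field $(0,-Bq,-2z\cdot q)$ and does not contribute to $j$.

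The conjugates $\overline{\eta_C}$ and $\overline{\nu_q}$ move $T_0$ with velocities $(4\overline C,0,0)$ and $(0,-2i\overline q,0)$. So for a tangent vector $v=(\dot\tau,\dot z,0)$ at $T_0$ we define
\[
\eta(v)=\eta_C+\nu_q,\qquad C=\overline{\dot\tau}/4,\quad q=\overline{\dot z}/(2i).
\]
Its conjugate is the unique element of $\g^{-1,1}\oplus\g^{-1,0}$ that moves $T_0$ with velocity $v$.

Let $\Phi$ be any function holomorphic near $T_0$ with $\partial_u\Phi=\pi i\Phi$. The formulas above show that the derivative of $\Phi|\eta(v)$ at $T_0$ in the direction $(\dot\tau',\dot z',0)$ is
\begin{equation}\label{pairing}
-\Bigl(\tfrac18\tr(\overline{\dot\tau}\,\dot\tau')+\pi\,\overline{\dot z}\cdot\dot z'\Bigr)\Phi(T_0)-\tfrac1{2i}\,\partial_z\Phi(T_0)\cdot\bigl(\dot\tau'\,\overline{\dot z}\bigr).
\end{equation}

Finally we need some facts about monodromy. Let $W\subset M^N$ be an irreducible subvariety, and let $s\in\D^N$ lie over a smooth point of $W$. Let $H\subset G(\C)^N$ be the identity component of the Zariski closure of the image of $\pi_1(W^{\mathrm{sm}})$ in $\Gamma^N$. It is defined over $\Q$, and we write $\h$ for its Lie algebra. By Andr\'e \cite[Theorem 1]{An}, $H$ is normal in the derived group of the generic Mumford-Tate group of $W$. This gives the first two of the following facts. The third is proved in \cite[Section 8]{Gao}.
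\begin{itemize}
\item[(M1)] The radical of $H$ is unipotent.
\item[(M2)] The algebra $\h$ is graded for the Hodge decomposition at $s$.
\item[(M3)] Near $s$, the preimage of $W$ is contained in the orbit $Hs$.
\end{itemize}

\section{Setting for the proofs}\label{setting}

From now on definable means definable in the o-minimal structure $\R_{\mathrm{an,exp}}$ \cite{DM}. We call a positive definite matrix $Y=(y_{ij})$ \emph{$c$-balanced} if $|y_{ij}|\le cy_{ii}$ for all $i,j$ and $y_{11}\cdots y_{nn}\le c\det Y$. The next lemma is proved in Section \ref{last}.

\begin{lem}\label{definable}
For each $c$, the function $\theta(Y,x)$ is definable on the set where $Y$ is $c$-balanced and $|x|\le c$.
\end{lem}

Theorems \ref{morse} and \ref{phase} will follow from a statement about arcs.

\begin{prop}\label{arcs}
Let $r\in\{1,2\}$. Suppose that for each $\rho$ in an open interval we are given $r$ equilibria, all $m$-periodic, of density $\rho$ and of the same energy, which depend analytically on $\rho$.
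\begin{itemize}
\item[(a)] If $r=1$, the equilibrium is nondegenerate for some $\rho$.
\item[(b)] If $r=2$, the two equilibria are isospectral for some $\rho$.
\end{itemize}
\end{prop}

We first note that two configurations are isospectral if and only if their dilates by $t$ have the same energy for every $t>0$. Indeed, the difference of these energies is $\sum_d(\mu_1(d)-\mu_2(d))f(td)$, and as $t\to\infty$ the least $d$ with $\mu_1(d)\ne\mu_2(d)$ dominates.

By Minkowski reduction, for large $c$ every configuration has a representative in the interior of the set where $Y$ is $c$-balanced and all $|x_i-x_j|\le c$. This set is stable under dilation. So by Lemma \ref{definable} the exceptional densities in either theorem form a definable set, uniformly in the $c_k$ and $\alpha_k$. If this set were infinite, it would contain an interval. Definable choice and analytic cell decomposition would then give an arc contradicting Proposition \ref{arcs}. So it is finite, and o-minimality bounds its size uniformly. It remains to prove the proposition.

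We index the configurations by $l=1,\dots,r$. Let $a=(l,k,i,j)$ run over the $N=rpm^2$ terms of their energies, and put $c_a=c_k/m$. Let $S\subset\D^N$ be the set of points $s$ with
\[
s_a=T(\alpha_k\tau_l,\ x_{l,i}-x_{l,j}),\qquad \operatorname{Im}\tau_l>0,\quad x_{l,j}\in\C^n,\quad x_{l,1}=0.
\]
It is an open piece of a smooth algebraic variety, on which the $\tau_l$ and $x_{l,j}$ are rational coordinates. Real configurations correspond to $\tau_l=iY_l$ and real $x_{l,j}$. For $g\in G(\C)^N$ near $1$ we put
\[
F_l(g,s)=\sum_{a=(l,k,i,j)}c_a(\Theta|g_a)(s_a),\qquad F=\sum_lF_l,\qquad \delta(s)=\prod_l\det\tau_l .
\]
By \eqref{theta}, $F_l(1,\cdot)$ is the holomorphic extension of the energy $E_l$ of the $l$-th configuration.

Our equilibria form an arc $s(\rho)$ in $S$, along which $dE_l=\lambda_l\,d\log\det\tau_l$ for some numbers $\lambda_l$. If $r=2$, then differentiating $E_1=E_2$ and $\det\tau_1=\det\tau_2$ with respect to $\rho$ gives $\lambda_1=\lambda_2$. So in both cases
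\begin{equation}\label{critical}
d_sF\wedge d\delta=0\quad\text{at }(1,s(\rho)),
\end{equation}
where $d_s$ is the differential along $S$.

Let $Z\subset Q^N$ be the Zariski closure of the arc $\rho\mapsto(1,s(\rho))$, and let $W\subset M^N$ be the Zariski closure of its image. Both are irreducible, and they do not change when the interval is shrunk. Let $H$ be the group attached to $W$ in Section \ref{jacobi}. Choose a smooth dense Zariski open set $Z^0\subset Z$ that maps into $W^{\mathrm{sm}}$ and on which $\omega|_{TZ}$ has constant rank. After shrinking the interval, the arc lies in $Z^0$.

Near a point of the arc we use $(g,s)$ as coordinates on $Q^N$. There we have $s\in S$ on $Z$. Moreover $F_l$ and its derivatives along rational vector fields on $S$ are rational functions on $Z$. So any polynomial relation among them that holds on the arc holds on $Z$. This applies in particular to \eqref{critical}.

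Fix a point $s_0$ of the arc, with components $T(iY_a,x_a)$. Put
\[
A_a=\begin{pmatrix}Y_a^{1/2}&Y_a^{1/2}x_a\\0&1\end{pmatrix}.
\]
The map $T\mapsto A_a^tTA_a$ comes from an element of $G(\R)$ with constant factor of automorphy, and it sends $T_0$ to $s_{0,a}$. We use it as a change of coordinates in the $a$-th factor, conjugating $g$ and $H$ accordingly. This respects Hodge decompositions and complex conjugation.

In these \emph{normalized coordinates} $s_0=(T_0,\dots,T_0)$, and $c_a\Theta$ becomes a function $\Theta_a$ with
\[
\partial_u\Theta_a=\pi i\Theta_a,\qquad \Theta_a(T_0)>0.
\]
The manifold $S$ is now given by
\[
s_a=T(\tau_l,y_a),\qquad y_a=\sqrt{\alpha_k}\,(y_{l,i}-y_{l,j}),\qquad y_{l,1}=0.
\]
Here $\tau_l$ stands for the former $Y_l^{-1/2}\tau_lY_l^{-1/2}$, and $y_{l,j}$ is $Y_l^{1/2}$ times the displacement of $x_{l,j}$. In particular a vector $v\in T_{s_0}S$ has components of the form $v_a=(\dot\tau_l,\dot z_a,0)$, so that $\eta(v)\in\g^N$ is defined.

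\section{Transcendence along an arc of equilibria}\label{trans}

The first lemma is a form of the Ax-Schanuel theorem. The argument for the dimension bound is that of \cite[Theorem A]{BCFN}, and we include it because it is short.

\begin{lem}\label{AS}
Near $(1,s_0)$ the variety $Z$ is contained in $H\times(S\cap Hs_0)$. Moreover $\dim Z\ge\dim H+1$.
\end{lem}

\begin{proof}
The Zariski closure of the monodromy group of $W^{\mathrm{sm}}$ is the stabilizer of a line in some representation of $G(\C)^N$. This line defines a flat, hence algebraic, subbundle over $W^{\mathrm{sm}}$. The frames that carry the line to the subbundle form an algebraic set containing the arc, and hence containing $Z^0$. So $g\in H$ near $(1,s_0)$. By (M3) we have $gs\in Hs_0$, and so $s\in Hs_0$.

Let $\xi_1,\xi_2$ be local vector fields on $Z^0$ with $\omega(\xi_1)=0$. The Maurer-Cartan equation gives $\xi_1(\omega(\xi_2))=\omega([\xi_1,\xi_2])$. So the morphism from $Z^0$ to a Grassmannian that sends a point to the image of $\omega|_{TZ}$ has zero derivative on $\ker\omega$. It is therefore constant on the arc, and hence on $Z^0$. Its value $\h_0\subset\h$ is a Lie subalgebra, again by the Maurer-Cartan equation.

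Let $H_0$ be the connected complex Lie subgroup with Lie algebra $\h_0$. When $g$ is continued from $1$ along a path in $Z^0$, it stays in $H_0$. So $H_0$ contains the monodromy group of $Z^0$, which has finite index in that of $W^{\mathrm{sm}}$. Thus $H_0$ is Zariski dense in $H$, and it follows that $[\h,\h]\subset\h_0$ \cite[Corollary 7.9]{Bo}.

By (M1) the quotient $H/[H,H]$ is a vector group. The image of $H_0$ in it is a Zariski dense linear subspace, so $\h_0=\h$. Since $\ker\omega$ contains the tangent to the arc, the bound follows.
\end{proof}

Write $S_0$ for the kernel of $d\delta$ in $T_{s_0}S$. Choose linear functions of the coordinates on $S$ that form, together with $\delta$, a local coordinate system at $s_0$. For $w\in S_0$ let $F_w(g,s)$ be the derivative of $F$ along the vector field that is constant in this system and equals $w$ at $s_0$. By \eqref{critical}, $F_w$ vanishes on $Z$ near $(1,s_0)$.

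For $v,w\in T_{s_0}S$, with normalized components $(\dot\tau_l,\dot z_a,0)$ and $(\dot\tau'_l,\dot z'_a,0)$, we put
\[
\langle v,w\rangle=\sum_a\Theta_a(T_0)\Bigl(\tfrac18\tr(\overline{\dot\tau_l}\,\dot\tau_l')+\pi\,\overline{\dot z_a}\cdot\dot z_a'\Bigr).
\]
This Hermitian form is positive definite, because all the terms of the energy are positive.

\begin{lem}\label{positive}
For $v\in T_{s_0}S$ and $w\in S_0$ we have $dF_w(\eta(v),0)=-\langle v,w\rangle$ at $(1,s_0)$.
\end{lem}

\begin{proof}
We add up \eqref{pairing} for the functions $\Theta_a$. The last terms contribute a multiple of
\[
\sum_a\partial_z\Theta_a(T_0)\cdot\bigl(\dot\tau_l'\,\overline{\dot z_a}\bigr).
\]
Now $\dot z_a=i\sqrt{\alpha_k}(\dot y_{l,i}-\dot y_{l,j})$. So up to sign this sum is the derivative of $F(1,\cdot)$ along the tangent vector to $S$ that fixes each $\tau_l$ and moves $y_{l,j}$ with velocity $\dot\tau_l'\,\overline{\dot y_{l,j}}$. This vector lies in $S_0$, so the sum vanishes by \eqref{critical}.
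\end{proof}

Let $U=T_{s_0}S\cap T_{s_0}(Hs_0)$ and $U_0=U\cap S_0$. The tangent to the arc $s(\rho)$ lies in $U$ but not in $S_0$, so $U_0$ has codimension one in $U$.

If $v\in U$, then $v$ is the velocity of some element of $\h$. The components of types $(-1,1)$ and $(-1,0)$ of that element add up to $\overline{\eta(v)}$. By (M2), and since $\h$ is stable under conjugation, we obtain
\begin{equation}\label{inh}
\eta(U)\subset\h.
\end{equation}

Let $v_0\in T_{s_0}S$ be the direction of dilation, with $\dot\tau_l=I$ and $\dot z_a=0$. The following lemma is the main step.

\begin{lem}\label{key}
The tangent space of $Z$ at $(1,s_0)$ is
\[
\mathcal T=\{(\xi,v)\in\h\times U:\ dF_w(\xi,v)=0\text{ for all }w\in U_0\},
\]
and $\h\times U=\mathcal T\oplus(\eta(U_0)\times 0)$. Moreover $(\eta(v_0),0)\in\mathcal T$.
\end{lem}

\begin{proof}
The space $\mathcal T$ is the kernel of a linear map from $\h\times U$ to the dual of $U_0$. By \eqref{inh} and Lemma \ref{positive}, this map restricts to an isomorphism on $\eta(U_0)\times0$. This gives the direct sum, and
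\[
\dim\mathcal T=\dim\h+\dim U-\dim U_0=\dim\h+1.
\]
By Lemma \ref{AS} the tangent space of $Z$ is contained in $\mathcal T$ and has at least this dimension. So the two are equal.

Let $v$ be a nonzero vector of $U$ orthogonal to $U_0$. By Lemma \ref{positive}, $(\eta(v),0)$ lies in $\mathcal T$, and so it is tangent to $Z$. But $F_w$ vanishes on $Z$ for every $w\in S_0$, and not only for $w\in U_0$. Applying Lemma \ref{positive} again, we see that $v$ is orthogonal to all of $S_0$.

On the other hand
\[
\langle v_0,w\rangle=\tfrac18\sum_lE_l\tr\dot\tau_l',\qquad (d\log\delta)(w)=-i\sum_l\tr\dot\tau'_l.
\]
The energies $E_l$ are equal, so $v_0$ is also orthogonal to the hyperplane $S_0$. Hence $v_0$ is a multiple of $v$.
\end{proof}

\begin{lem}\label{line}
For all small $t\in\C$ the point $(\exp(t\eta(v_0)),s_0)$ lies on $Z$.
\end{lem}

\begin{proof}
For $T=(\tau,z,u)$ with $\tau$ invertible, define $\kappa(T)\in\g$ by
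\[
\kappa(T)(\mathbf p,\mathbf q)=\bigl(T\hat C(\mathbf p-T\mathbf q),\ \hat C(\mathbf p-T\mathbf q)\bigr),\qquad C=\tau^{-1}.
\]
This is a regular function of such $T$. It is equivariant under the changes of coordinates $T\mapsto A_a^tTA_a$, and $\kappa(T_0)=\eta_{-iI}$. So $(\kappa(s_{0,a}))_a=-4i\,\eta(v_0)$.

Let $\Xi$ be the algebraic vector field, on the open part of $Q^N$ where all $\tau_a$ are invertible, with $\omega(\Xi)=(\kappa(s_a))_a$ and $ds(\Xi)=0$. Lemma \ref{key} applies at every point of the arc and shows that $\Xi$ is tangent to $Z$ there. The arc is Zariski dense, so $\Xi$ is tangent to $Z^0$ wherever it is defined. Its integral curve through $(1,s_0)$ is the curve in the statement, up to rescaling $t$.
\end{proof}

\section{Proof of Theorems \ref{morse}, \ref{phase} and \ref{cone}}\label{proofs}

\begin{proof}[Proof of Proposition \ref{arcs}(a)]
Suppose that the equilibrium is degenerate for every $\rho$. In the local coordinates on $S$ chosen above, consider the determinant of the Hessian of $F(g,\cdot)$ at fixed $\delta$. It vanishes on the arc near $(1,s_0)$, and hence on $Z$. Put
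\[
F^t(s)=F\bigl((\exp\eta_{tI})_a,\,s\bigr)
\]
in normalized coordinates. By Lemma \ref{line}, for all small $t$ the restriction of $F^t$ to $\{\delta=\delta(s_0)\}$ has a degenerate critical point at $s_0$.

We compute its Hessian. Parametrize the level set by $\tau=ie^X$, with $X$ symmetric of trace zero, and by $y=(y_2,\dots,y_m)$. Write $O(k)$ for terms of order at least $k$ in $(X,y)$. Then $B=iX+\frac i2X^2+O(3)$ and $z_a=iy_a+O(2)$. So \eqref{flow} gives
\begin{align*}
j(\exp\eta_{tI},s_a)^{-1/2}&=1-\tfrac14(t^2+it)\tr X^2+O(3),\\
(\exp\eta_{tI})s_a&=s_a+t\,(X^2,\ Xy_a,\ y_a\cdot y_a)+O(3).
\end{align*}
As in the proof of Lemma \ref{positive}, $\sum_a\partial_z\Theta_a(T_0)\cdot Xy_a=0$. Therefore
\[
F^t=F^0-\tfrac14t^2E\tr X^2+t\,b(X)+\pi it\sum_a\Theta_a(T_0)\,y_a\cdot y_a+O(3),
\]
where $E>0$ is the energy at $s_0$ and $b$ is a quadratic form in $X$ independent of $t$.

The forms $\tr X^2$ and $\sum_a\Theta_a(T_0)\,y_a\cdot y_a$ are positive definite for real $X$ and real $y$ respectively, so they are nonsingular. Let $d_X$ and $d_y$ be the numbers of variables in $X$ and in $y$. It follows that the Hessian determinant of $F^t$ is a nonzero polynomial in $t$, of degree exactly $2d_X+d_y$. It cannot vanish for all small $t$, and we have a contradiction.
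\end{proof}

For the remaining statements we need one more lemma. It holds for $r=1$ and for $r=2$.

\begin{lem}\label{dilates}
Near $s_0$ the set $\Sigma=S\cap Hs_0$ is a complex manifold with tangent space $U$, and the projection $Z\to\Sigma$ is a submersion at $(1,s_0)$. Moreover $\Sigma$ contains all simultaneous dilates of $s_0$ by factors close to $1$.
\end{lem}

\begin{proof}
The set $\Sigma$ is the intersection of two submanifolds whose tangent spaces meet in $U$. So near $s_0$ it lies in a submanifold $\Sigma'$ with tangent space $U$. By the direct sum in Lemma \ref{key}, $\mathcal T$ projects onto $U$. So $Z\to\Sigma'$ is a submersion at $(1,s_0)$. Its image lies in $\Sigma$, and hence $\Sigma=\Sigma'$ near $s_0$.

By Lemma \ref{key}, $\h$ contains $\eta(v_0)$, and so it contains $\overline{\eta(v_0)}$. In normalized coordinates this is the same element $\overline{\eta_{I/4}}$ in each factor. Its flow preserves the line $\{(\varphi I,0,0):\varphi\in\C\}$ and moves $T_0$ along it with nonzero speed. So $Hs_0$ contains the points of $S$ with all $\tau_l=\varphi I$ and all $y_{l,j}=0$, for $\varphi$ near $i$. These include the required dilates.
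\end{proof}

\begin{proof}[Proof of Proposition \ref{arcs}(b)]
The function $F_1-F_2$ vanishes on the arc, and hence on $Z$. We claim that it vanishes on a neighbourhood of $(1,s_0)$ in $H\times\Sigma$.

Choose a holomorphic map $h:\Sigma\to H$ near $s_0$ with $h(s)s_0=s$ and $h(s_0)=1$. Each component of an element $\zeta\in\eta(U_0)$ preserves $L_{T_0}$ and acts nilpotently on it. So the element
\[
g'=h(s)\exp(\zeta)h(s)^{-1}
\]
fixes $s$ and satisfies $j(g'_a,s_a)=1$ for all $a$. It follows that $F_l(gg',s)=F_l(g,s)$ for small $\zeta$.

By the direct sum in Lemma \ref{key}, the map
\[
Z\times\eta(U_0)\to H\times\Sigma,\qquad ((g,s),\zeta)\mapsto(gg',s)
\]
is a local isomorphism at $((1,s_0),0)$. This proves the claim.

Now take $g=1$. By Lemma \ref{dilates}, the dilates of our two configurations by $t$ have the same energy for all $t$ near $1$. By analyticity this holds for all $t>0$. As we saw in Section \ref{setting}, the configurations are then isospectral.
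\end{proof}

This completes the proof of Theorems \ref{morse} and \ref{phase}, subject to Lemma \ref{definable}.

\begin{proof}[Proof of Theorem \ref{cone}]
After passing to a subarc we may use the density as parameter, and we are in the setting above with $r=1$. The polynomial defines a rational function on $S$, regular near $s_0$, whose pullback vanishes on $Z$. By Lemma \ref{dilates} it vanishes on $\Sigma$ near $s_0$, and hence on all dilates of $s_0$. This holds for every $s_0$ in a subarc, and so by analyticity for the whole arc.

For the last assertion, the Zariski closure of the arc is then an irreducible curve containing the dilates of $s_0$. So it is the line through these dilates.
\end{proof}

\section{Definability and a mass formula}\label{last}

\begin{proof}[Proof of Lemma \ref{definable}]
For $a,b\in\R^n$ put
\[
\vartheta[a,b](\tau)=\sum_{v\in\Z^n}e^{\pi i\tau[v+a]+2\pi i(v+a)\cdot b}=e^{\pi i\tau[a]+2\pi ia\cdot b}\,\Theta(\tau,\tau a+b,0).
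\]
Let $\mathfrak F$ be Siegel's fundamental set. Peterzil and Starchenko \cite[Theorem 1.3]{PS} proved that $\Theta(\tau,z,0)$ is definable for $\tau\in\mathfrak F$ and $z$ in the fundamental parallelogram of $\Z^n+\tau\Z^n$. The exponent in the last factor of normalization above has bounded imaginary part when $\tau\in\mathfrak F$ and $a,b$ are bounded. Using quasi-periodicity, we see that $\vartheta[a,b](\tau)$ is definable as a function of $(a,b,\tau)$ on such sets.

The transformation formula \cite[Theorem 8.6.1]{BL} for $\gamma\in \mathrm{Sp}_{2n}(\Z)$ changes $(a,b)$ by an affine map. It multiplies $\vartheta$ by a semialgebraic function of $\tau$ and by $e^{i\phi(a,b)}$, with $\phi$ a real polynomial. So we may replace $\mathfrak F$ by any finite union of its translates.

By reduction theory \cite[Chapter I]{Fr}, for each $c'$ such a union contains all $\tau$ with the following properties: the entries of $\operatorname{Re}\tau$ are bounded by $c'$, and $\operatorname{Im}\tau$ is $c'$-balanced with diagonal entries at least $1/c'$. Indeed, after a permutation of the coordinates these $\tau$ lie in a fixed Siegel set.

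It remains to deal with the small diagonal entries of $Y$. In what follows all constants depend only on $c$ and $n$. Let $\Delta=\diag(y_{11},\dots,y_{nn})$. The matrix $\Delta^{-1}Y$ has bounded entries and determinant at least $1/c$, so $Y^{-1}\Delta$ is bounded. Also $(Y^{-1})_{ii}\ge1/y_{ii}$. With Hadamard's inequality this shows that $Y^{-1}$ is balanced, with diagonal entries comparable to the $1/y_{ii}$. By Fischer's inequality, principal submatrices of balanced matrices are balanced.

Split the coordinates into two groups, the first consisting of the indices with $y_{ii}\le1$. There are finitely many such splittings, each valid on a semialgebraic set. Write $v=(v',v'')$ and
\[
Y[v]=Y'[v'+Rv'']+Y''[v''].
\]
Here $Y'$ is a principal submatrix of $Y$, and $(Y'')^{-1}$ is a principal submatrix of $Y^{-1}$. So $(Y')^{-1}$ and $Y''$ are balanced, with diagonal entries bounded away from zero. If $\Delta'$ is the diagonal of $Y'$ and $Y_{12}$ is the off-diagonal block of $Y$, then $R=((Y')^{-1}\Delta')((\Delta')^{-1}Y_{12})$ is bounded.

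Poisson summation over $v'$ gives
\[
\theta(Y,x)=(\det Y')^{-1/2}\,\vartheta[(0,x''),(x',0)]\begin{pmatrix}i(Y')^{-1}&R\\ R^t&iY''\end{pmatrix}.
\]
The right-hand side is definable by the first part of the proof.
\end{proof}

We end with a consequence of Theorem \ref{morse} for lattices. It is the analogue for the Gaussian energy of the Euler formulas of Ash and Bavard in Voronoi's theory \cite{Ash2,Ba}. We write $\ind\Lambda$ for the Morse index of an equilibrium $\Lambda$.

\begin{thm}
Fix $n$ and $f$. For all but finitely many $\rho$, the equilibrium lattices of density $\rho$ fall into finitely many isometry classes, and
\[
\sum_{\Lambda}\frac{(-1)^{\ind\Lambda}}{|\Aut\Lambda|}=\frac12\prod_{k=2}^n\zeta(1-k),
\]
where the sum runs over these classes. In particular the sum vanishes for $n\ge3$.
\end{thm}

\begin{proof}
Take $\rho$ outside the exceptional set of Theorem \ref{morse} for $m=1$. The equilibria in the interior of the set of $c$-balanced matrices form a discrete definable set, which is therefore finite.

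The principal congruence subgroup $\Gamma'\subset \mathrm{GL}_n(\Z)$ of level $3$ acts freely on the contractible manifold of matrices $Y$ of density $\rho$. On the quotient, $E$ is a positive Morse function. It is proper by Mahler's criterion, since $E\to\infty$ as the shortest nonzero vector tends to zero. So the signed number of its critical points is the Euler characteristic $\chi(\Gamma')$.

A class $\Lambda$ accounts for $[\mathrm{GL}_n(\Z):\Gamma']/|\Aut\Lambda|$ of these points. Hence the sum in the statement is $\chi(\mathrm{GL}_n(\Z))$, whose value was computed by Harder \cite{Ha}.
\end{proof}

For $n=2$ the hexagonal and square lattices contribute $\frac1{12}-\frac18=-\frac1{24}$, in agreement with the formula.

\end{document}
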